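\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Space-like cyclic configuration spaces and periodic trajectories of pseudo-Euclidean billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove analogs of Birkhoff's theorem for smooth strictly convex billiards in the pseudo-Euclidean space $\R^{a,b}$, separately for space-like and time-like trajectories. This answers a question of S.~Tabachnikov. For $a\ge2$ the estimates of Birkhoff, Farber--Tabachnikov and Karasev for billiards in $\R^a$ hold for the space-like trajectories in $\R^{a,b}$. For $a=1$ there are space-like trajectories of every even period, but there may be none of period three. In the Lorentz plane all periods and rotation numbers occur once the motion is continued through the singular points. The proofs use Morse and Lusternik--Schnirelman theories on suitable cyclic configuration spaces.
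\end{abstract}

\section{Introduction}

A pseudo-Euclidean billiard is a particle moving freely inside a hypersurface and bouncing off it by the reflection law of an indefinite metric. Let $\R^{a,b}$ be the space $\R^a\times\R^b$, where $a+b\ge2$, with points $x=(x',x'')$ and with the forms
$$\la x,y\ra=x'\cdot y'-x''\cdot y'',\qquad Q(x)=\la x,x\ra .$$
A vector $u$ is {\it space-like} if $Q(u)>0$ and {\it time-like} if $Q(u)<0$. Let $X\subset\R^{a,b}$ be a smooth closed hypersurface which is strictly convex, in the sense that its second fundamental form is positive definite. At a point of $X$ with normal vector $\nu$, taken with respect to $\la\,,\ra$, the velocity changes by the rule
\begin{equation}\label{refl}
u\ \mapsto\ u-2\,\frac{\la u,\nu\ra}{Q(\nu)}\,\nu .
\end{equation}
The points with $Q(\nu)=0$ are called {\it singular}, and a trajectory is required to avoid them. The map (\ref{refl}) preserves $Q$, so a trajectory which starts space-like or time-like remains so. The foundations of the subject are in the paper of Khesin and Tabachnikov \cite{KT}.

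Our subject is the following question: must such a billiard have periodic trajectories of a given period and a given type, and how many?

In the Euclidean plane the answer is due to Birkhoff \cite{Bi}: for $n\ge3$ and $0<r<n/2$ coprime with $n$ there are at least two $n$-periodic trajectories with rotation number $r$. Farber and Tabachnikov \cite{FT}, building on work of Babenko \cite{Ba}, obtained estimates in $\R^{m+1}$. They regard the perimeter as a function on the {\it cyclic configuration space}
$$G(S^m,n)=\{(x_1,\dots,x_n)\in (S^m)^n:\ x_i\ne x_{i+1}\ \mbox{for all}\ i\in\Z_n\},$$
replace this space by a compact core, and compute its cohomology equivariantly with respect to the dihedral group $D_n$. For prime $n$, Karasev \cite{Ka} improved their Lusternik--Schnirelman bound. The Finsler case is treated in \cite{BHTZ}.

In the list of problems \cite{Ta}, Tabachnikov asked whether Birkhoff's theorem has an analog for ovals in the Lorentz plane, with separate statements for space-like and time-like trajectories, and what becomes of the estimates of \cite{FT} in pseudo-Euclidean spaces of higher dimension. As far as we know, the only existence theorem for general tables concerns period two: there are at least $a$ space-like and $b$ time-like diameters \cite{KT}. Higher periods have been studied for ellipsoids, by means of integrability \cite{DR,ADR}.

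We follow the plan of \cite{FT}. The perimeter is now defined only on the polygons with space-like sides. This set depends on the table, the perimeter is singular on its boundary, and the triangle inequality fails. The remedy is to require that the normals at the vertices be space-like too. The smaller space so obtained has a compact core, its equivariant homotopy type does not depend on $X$, and for the round sphere it retracts onto $G(S^{a-1},n)$.

Trajectories are counted up to the action of $D_n$, that is, regardless of the initial vertex and the direction. We state the results for space-like trajectories. Changing the sign of $Q$ gives the same results for time-like ones, with $a$ and $b$ interchanged.

\begin{theorem}\label{thm1}
Let $X\subset\R^{a,b}$ be a smooth closed strictly convex hypersurface, and let $n\ge3$.

(A) If $a=2$ then for every $r$ coprime with $n$, $0<r<n/2$, there are at least two space-like trajectories of least period $n$ and rotation number $r$.

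(B) If $a\ge3$ and $n$ is prime then the number of space-like $n$-periodic trajectories is at least
$$(a-2)(n-1)+2.$$

(C) If $a\ge4$, $n$ is odd, and the space-like $n$-periodic trajectories are nondegenerate critical points of the perimeter, then their number is at least
$$(a-1)(n-1).$$
\end{theorem}

The rotation number is defined in Example \ref{rot}. For composite $n$ the count in (C) includes multiple trajectories. When $b=0$ the three statements are the estimates of \cite{Bi}, \cite{Ka} and \cite{FT}, respectively.

The remaining case $a=1$ includes, after a change of sign, the time-like trajectories in Minkowski space-time. Here the answer is different.

\begin{theorem}\label{thm2}
Let $b\ge1$.

(A) Every smooth closed strictly convex hypersurface in $\R^{1,b}$ has at least two space-like trajectories of least period $n$, for each even $n\ge4$.

(B) There is such a hypersurface with no space-like trajectory of period $3$.
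\end{theorem}

\begin{corollary}
If $a,b\ge1$ then every smooth strictly convex billiard in $\R^{a,b}$ has infinitely many geometrically distinct space-like periodic trajectories, and infinitely many time-like ones.
\end{corollary}

In the Lorentz plane the missing trajectories can be recovered. A ray which hits an oval near a singular point is reflected twice in quick succession and returns almost along the same line. One therefore continues the motion through a singular point by reversing the velocity, and counts this as two reflections, cf. \cite{KT,DR}. We say {\it generalized trajectory} when such events are allowed. The space-like vectors in the plane form two opposite cones. The {\it rotation number} of a closed space-like generalized trajectory is half the number of times that its velocity passes from one cone to the other.

\begin{theorem}\label{thm3}
Let $X$ be a smooth strictly convex oval in the Lorentz plane, let $n\ge3$, and let $0<r<n/2$ be coprime with $n$.

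(A) There are at least four space-like generalized trajectories of least period $n$ and rotation number $r$.

(B) If $n$ is even, at least two such trajectories avoid the singular points.

(C) There is an oval with exactly four space-like and four time-like generalized trajectories of period $3$, all passing through singular points.
\end{theorem}

Thus the literal analog of Birkhoff's theorem is false in the Lorentz plane, and it becomes true for the continued motion. We do not know whether the examples in Theorems \ref{thm2}(B) and \ref{thm3}(C) have counterparts for every odd period.

The paper is arranged as follows. Section 2 introduces the space-like cyclic configuration space and examines it for the round sphere. Section 3 develops Morse theory on it. In Sections 4 and 5 we treat the case $a=1$ by passing from configurations of points to configurations of velocities. Section 6 contains the examples and ends with the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

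\section{Space-like cyclic configuration space of a convex hypersurface}

We write $|\cdot|$ for the Euclidean norm; note that $|\la u,v\ra|\le|u||v|$. Let $K$ be the convex body bounded by $X$, with the origin in its interior. Let $F$ be the function, positively homogeneous of degree two, which equals $1$ on $X$. Away from the origin it is smooth and has positive definite Hessian. Define $\nu$, $q$ and $\gamma$ by
$$\la\nu(x),v\ra=dF_x(v),\qquad q(x)=Q(\nu(x)),\qquad \la\gamma(x),v\ra=dq_x(v).$$
Thus $\nu$ is a normal field along $X$. For $x\in X$ one has
\begin{equation}\label{basic}
\la\nu(x),x\ra=2,\qquad \la\gamma(x),\nu(x)\ra=2\,d^2F_x(\nu(x),\nu(x))>0,
\end{equation}
and
\begin{equation}\label{chord}
\la y-x,\nu(x)\ra<0\quad\mbox{for}\quad y\in X,\ y\ne x.
\end{equation}

For an inscribed polygon $(x_1,\dots,x_n)$ with space-like sides put
$$\ell_i=\sqrt{Q(x_{i+1}-x_i)},\qquad u_i=\frac{x_{i+1}-x_i}{\ell_i},\qquad L=\sum_{i=1}^n\ell_i,$$
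and let $\nu_i,q_i,\gamma_i$ be the values of $\nu,q,\gamma$ at $x_i$. The indices are taken modulo $n$. We recall the variational principle, cf. \cite{KT}.

\begin{lemma}\label{var}
The critical points of $L$ are precisely the space-like $n$-periodic trajectories. In particular, they have no singular vertices.
\end{lemma}

{\bf Proof.} A polygon is critical if and only if $u_{i-1}-u_i=\mu_i\nu_i$ for some numbers $\mu_i$. This holds for a trajectory. Conversely, if it holds then $\mu_iq_i=\la u_{i-1},\nu_i\ra-\la u_i,\nu_i\ra>0$ by (\ref{chord}). Hence $\mu_i\neq0$ and $q_i\ne0$, and the equality $Q(u_i)=Q(u_{i-1})$ gives $\mu_i=2\la u_{i-1},\nu_i\ra/q_i$. This is (\ref{refl}). \proofend

\begin{definition}
The space-like cyclic configuration space of $X$ is
$$G_+(X,n)=\{(x_1,\dots,x_n)\in X^n:\ Q(x_{i+1}-x_i)>0,\ q(x_i)>0\ \mbox{for all}\ i\}.$$
\end{definition}

It is an open $D_n$-invariant subset of $X^n$. For $b=0$ it is the usual cyclic configuration space.

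\begin{example}\label{rot}{\rm
Let $a=2$. If $u,v$ are space-like and $\la u,v\ra>0$ then the plane vectors $u',v'$ are nonzero and do not have opposite directions, since otherwise $\la u,v\ra\le-|u'||v'|+|u''||v''|<0$. Thus the angle from $u'$ to $v'$ has a value $\angle(u,v)\in(-\pi,\pi)$. By (\ref{chord}) we may define the {\it rotation number} of a point of $G_+(X,n)$ as
$$r=\frac1{2\pi}\sum_{i=1}^n\bigl(\angle(u_{i-1},\nu_i)+\angle(\nu_i,-u_i)+\pi\bigr).$$
The $i$-th summand is congruent modulo $2\pi$ to the angle from $u'_{i-1}$ to $u'_i$. Hence $r$ is an integer. It depends continuously on the polygon and on $X$, and it is divisible by $d$ if the polygon is traversed $d$ times. For a polygon inscribed in the unit circle of $\R^2$, it is the rotation number of Birkhoff.}
\end{example}

Let $S=\{|x|=1\}$ be the round sphere in $\R^{a,b}$ and let $S^{a-1}=S\cap\{x''=0\}$.

\begin{proposition}\label{round}
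The space $G(S^{a-1},n)$ is a $D_n$-equivariant retract of $G_+(S,n)$.
\end{proposition}

{\bf Proof.} Here $\nu(x)=2(x',-x'')$, so $q(x)>0$ means $|x'|>|x''|$. Clearly $G(S^{a-1},n)\subset G_+(S,n)$. For $x\in S$ with $q(x)>0$ put $\rho(x)=(x'/|x'|,0)$. Suppose that $\rho(x)=\rho(y)$. Since $|x'|^2-|y'|^2=|y''|^2-|x''|^2$ and $|x'|+|y'|>|x''|+|y''|$, we get
$$|x'-y'|=\bigl||x'|-|y'|\bigr|\le\bigl||x''|-|y''|\bigr|\le|x''-y''|.$$
So $x-y$ is not space-like. Therefore $\rho$, applied to every vertex, maps $G_+(S,n)$ to $G(S^{a-1},n)$, and it is the required retraction. \proofend

\section{Morse theory of closed space-like trajectories}

The manifold $G_+(X,n)$ is not compact: a side may shrink to a point, a side may become null, and a vertex may become singular. In \cite[Section 4]{FT} the first of these degenerations is controlled by the sum of the logarithms of the sides. We use logarithmic terms for all three, and we do so along a deformation of the table.

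Let $X_s=\{(1-s)F(x)+s|x|^2=1\}$, $0\le s\le1$. These strictly convex hypersurfaces join $X_0=X$ to $X_1=S$, and the notation of Section 2 applies to each of them. Fix a smooth function $\chi$ on $(0,\infty)$ such that
$$\chi(t)=0\ \mbox{ for }t\ge1,\qquad 0\le t\chi'(t)\le1,\qquad \lim_{t\to0}\chi(t)=-\infty .$$
For $\eps>0$ define a $D_n$-invariant function on $G_+(X_s,n)$ by
$$L_\eps=L+\eps\sum_{i=1}^n\chi(\ell_i/\eps)+\eps\sum_{i=1}^n\chi(q_i/\eps).$$

\begin{proposition}\label{barrier}
There is $\delta>0$ such that, for all $0<\eps\le\delta$ and $s\in[0,1]$, every critical point of $L_\eps$ on $G_+(X_s,n)$ satisfies $\ell_i>\delta$ and $q_i>\delta$ for all $i$. In particular, $L_\eps=L$ near every critical point of $L_\eps$.
\end{proposition}

{\bf Proof.} The letter $C$ denotes positive constants independent of $\eps$, $s$ and the critical point. Put
$$c_i=1+\chi'(\ell_i/\eps),\qquad p_i=c_iu_i,\qquad \lambda_i=\chi'(q_i/\eps).$$
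Then $c_i\ge1$, $c_i\ell_i\le\ell_i+\eps$ and $\lambda_i\ge0$. Also $\lambda_i=0$ unless $q_i<\eps$. At a critical point there are numbers $\mu_i$ with
\begin{equation}\label{crit}
p_{i-1}-p_i+\lambda_i\gamma_i=\mu_i\nu_i .
\end{equation}

We first bound the vectors $p_i$. Pairing (\ref{crit}) with $\nu_i$ gives
\begin{equation}\label{normal}
\mu_iq_i=\la p_{i-1},\nu_i\ra+\la -p_i,\nu_i\ra+\lambda_i\la\gamma_i,\nu_i\ra .
\end{equation}
The first two terms on the right are positive by (\ref{chord}), and $\la\gamma_i,\nu_i\ra\ge1/C$ by (\ref{basic}). Hence
\begin{equation}\label{lam}
\mu_i>0,\qquad \lambda_i\le C\eps\mu_i .
\end{equation}
Now pair (\ref{crit}) with $x_i$ and sum over $i$. By (\ref{basic}) and (\ref{lam}), for small $\eps$,
$$\sum\mu_i\le\sum\bigl(2\mu_i-\lambda_i\la\gamma_i,x_i\ra\bigr)=\sum\la p_i,x_{i+1}-x_i\ra=\sum c_i\ell_i\le L+n\eps .$$
By (\ref{crit}) and (\ref{lam}) we have $|p_{i-1}-p_i|\le C\mu_i$. The polygon is closed, so $\sum(\ell_i/c_i)p_i=0$, and the origin lies in the convex hull of the vectors $p_i$. Consequently
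\begin{equation}\label{bound}
1\le c_i\le|p_i|\le C(L+n\eps).
\end{equation}
Since $L$ is bounded, so are $p_i$, $c_i$ and $\mu_i$. Also $L$ is bounded away from zero when $\eps$ is small.

If the proposition is false, there is a sequence of critical points along which $\eps\to0$ and $\min_i\min(\ell_i,q_i)\to0$. Pass to a subsequence along which $s,x_i,p_i,c_i,\mu_i$ converge, and keep the same letters for the limits. By (\ref{lam}), equations (\ref{crit}) and (\ref{normal}) hold in the limit with $\lambda_i=0$. Moreover, $Q(p_i)=c_i^2$ and $x_{i+1}-x_i=(\ell_i/c_i)p_i$. The limit polygon has sides of two kinds:
\begin{itemize}
\item[(i)] $\ell_i>0$. Then $c_i=1$ and $\la p_i,\nu_i\ra<0<\la p_i,\nu_{i+1}\ra$.
\item[(ii)] $\ell_i=0$. Then $x_{i+1}=x_i$. The vector $p_i$ is a limit of vectors parallel to shrinking chords, so $\la p_i,\nu_i\ra=0$.
\end{itemize}
Sides of the first kind exist, because $L>0$. If there are sides of the second kind, choose $i$ with $\ell_{i-1}>0$ and $\ell_i=0$. Then (\ref{normal}) gives $\mu_i>0$, and
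$$1-c_i^2=\la p_{i-1}-p_i,\,p_{i-1}+p_i\ra=\mu_i\la\nu_i,p_{i-1}\ra>0,$$
contrary to $c_i\ge1$. Thus all $\ell_i$ are positive. By (\ref{normal}) all $q_i$ are positive too. This contradicts the choice of the sequence. \proofend

\begin{proposition}\label{core}
Let $f=L_\delta$ and $W=\{f\ge0\}\subset G_+(X,n)$. Then:
\begin{enumerate}
\item[(a)] $W$ is a compact $D_n$-invariant manifold with boundary, and $f$ increases in the inward direction along $\partial W$;
\item[(b)] the critical points of $f$ are space-like $n$-periodic trajectories, and $f=L$ near them;
\item[(c)] $W$ is $D_n$-equivariantly homotopy equivalent to $G_+(S,n)$; for $a=2$ this equivalence preserves the rotation number.
\end{enumerate}
\end{proposition}

{\bf Proof.} Consider $f$ on the manifold of pairs $(s,x)$ with $x\in G_+(X_s,n)$. It is bounded above and tends to $-\infty$ when some $\ell_i$ or $q_i$ tends to zero. Hence all the sets $\{f\ge c\}$ are compact. By Proposition \ref{barrier} and Lemma \ref{var}, for each $s$ the critical points of $f$ on $G_+(X_s,n)$ are trajectories, and the critical values are their lengths. In particular, the critical values are positive. This gives (a) and (b). It also shows that the gradient flow of an invariant metric deforms $G_+(X_s,n)$ equivariantly onto its subset $W_s=\{f\ge0\}$.

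The projection $(s,x)\mapsto s$ is a proper submersion on $\{f\ge0\}$ and on $\{f=0\}$. Lift $\partial/\partial s$ to a $D_n$-invariant vector field tangent to $\{f=0\}$. Its flow is an equivariant diffeomorphism $W_0\to W_1$, and the rotation number is constant along the flow lines. This proves (c). \proofend

\section{Configuration space of the hyperboloid}

For $a=1$ the sphere $S^{a-1}$ consists of two points, and Section 3 guarantees only the multiples of a diameter. To find other trajectories one has to allow time-like normals. We take the velocities, rather than the vertices, as the unknowns. A duality of this kind is familiar for billiards in normed spaces \cite{GT}.

In this section $a=1$, $b\ge2$ and $n=2j+2$ with $j\ge1$. Let
$$H=\{u:\ Q(u)=1,\ u'>0\}.$$
This is a strictly convex hypersurface with global coordinate $u''\in\R^b$. Its tangent space at $u$ is $u^\perp$, and $\la u,v\ra>1$ for distinct $u,v\in H$. Let $h(v)=\max_{x\in K}\la x,v\ra$. For $v\ne0$ the maximum is attained at a unique point $x(v)\in X$, the one where $\nu$ is a positive multiple of $v$, and $dh_v=\la x(v),\cdot\ra$.

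On the space of sequences $(u_0,\dots,u_j)\in H^{j+1}$ with $u_{i-1}\ne u_i$ for $1\le i\le j$, consider the function
$$\Phi=\sum_{i=1}^jh(u_i-u_{i-1})-h(-u_0)-h(u_j).$$
Put
$$x_0=x(-u_0),\qquad x_i=x(u_i-u_{i-1})\quad(1\le i\le j),\qquad x_{j+1}=x(u_j).$$
The normals at $x_0$ and $x_{j+1}$ are space-like, and those at $x_1,\dots,x_j$ are time-like. No three points of $H$ are collinear. It follows that $x_i\ne x_{i+1}$ for $0\le i\le j$.

\begin{lemma}\label{dual}
At a critical point of $\Phi$ the polygon $(x_0,x_1,\dots,x_{j+1},x_j,\dots,x_1)$ is a space-like trajectory of least period $n$. Distinct critical points give distinct trajectories.
\end{lemma}

{\bf Proof.} The partial differential of $\Phi$ in $u_i$ is $\la x_i-x_{i+1},\cdot\ra$. So at a critical point $x_{i+1}-x_i=t_iu_i$. By (\ref{chord}), $t_0\la u_0,-u_0\ra<0$ and $t_i\la u_i,u_i-u_{i-1}\ra<0$ for $i\ge1$. Hence all $t_i$ are positive, and the unit velocities along the polygon are $u_0,\dots,u_j,-u_j,\dots,-u_0$. Their jumps are normal to $X$, so Lemma \ref{var} applies. The point $x_0$ is the only vertex whose normal $\nu$ is a positive multiple of a vector of $-H$. Therefore the period is least, and the trajectory determines the critical point. \proofend

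Let $N=N(R,\Lambda,\delta)$ be the compact set defined by $\Phi\le\Lambda$ and
\begin{equation}\label{faces}
h(-u_0)\le R,\qquad h(u_i-u_{i-1})\ge\delta\quad(1\le i\le j),\qquad h(u_j)\le R .
\end{equation}
Number these inequalities $0,1,\dots,j+1$, and call one {\it active} at a point if it is an equality there. Let $N^-\subset N$ be the set where at least one of them is active.

\begin{lemma}\label{exit}
Let $R$ be sufficiently large, $\Lambda$ arbitrary, and $\delta>0$ sufficiently small in terms of $R$ and $\Lambda$. Then at every point of $N^-$ there is a tangent vector along which, to first order, $\Phi$ decreases and all the active inequalities become violated.
\end{lemma}

{\bf Proof.} The vector $u-(1/u',0)$ is tangent to $H$ at $u$, and the derivatives of $h(\pm u)$ along it equal $h(\pm u)+O(1/|u|)$. So for large $R$ the following holds.
\begin{itemize}
\item[($*$)] No nontrivial combination of $h(u)$ and $h(-u)$ with nonnegative coefficients has a critical point $u\in H$ with $h(u)=R$ or $h(-u)=R$.
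\end{itemize}

Suppose that the vector does not exist at some point of $N^-$. Then, by the separation theorem, a nontrivial nonnegative combination of the differentials of
$$\Phi,\quad -h(-u_0),\quad h(u_1-u_0),\ \dots,\ h(u_j-u_{j-1}),\quad -h(u_j)$$
vanishes there. Its coefficients $\lambda,\lambda_0,\dots,\lambda_{j+1}$ are such that $\lambda_i=0$ unless the $i$-th inequality is active. With $c_i=\lambda+\lambda_i$ this reads
\begin{equation}\label{kkt}
c_{i+1}x_{i+1}-c_ix_i=t_iu_i,\qquad 0\le i\le j,
\end{equation}
for some numbers $t_i$.

{\it Case 1: none of the inequalities $1,\dots,j$ is active.} We show that this is impossible for large $R$. The signs $\lesssim$ and $\asymp$ involve constants depending only on $X$ and $j$. We use that $h(v)\asymp|v|$ and that, with $\hat\nu=\nu/|\nu|$,
\begin{equation}\label{curv}
\la x-y,\hat\nu(x)\ra\asymp|x-y|^2,\qquad|\hat\nu(x)-\hat\nu(y)|\lesssim|x-y|\qquad(x,y\in X).
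\end{equation}

If $\lambda=0$ then (\ref{kkt}), for $i=0$ or $i=j$, contradicts ($*$). So we may take $\lambda=c_1=\dots=c_j=1$. Reversing the order of the $u_i$ and replacing $K$ by $-K$ interchanges the two ends, so we may assume that $h(-u_0)=R$.

Put $d=|x_1-x_0|$. We have $x_1=c_0x_0+t_0u_0$ with $c_0\ge1$. Pairing with $u_0$ and using (\ref{curv}), we find
$$t_0=(c_0-1)R+\la x_0-x_1,-u_0\ra\gtrsim R\,(c_0-1+d^2).$$
On the other hand, $Rt_0\lesssim|x_1-c_0x_0|\lesssim d+(c_0-1)$. For large $R$ these two estimates give
\begin{equation}\label{first}
|x_1-x_0|\lesssim R^{-2}.
\end{equation}

For $1\le i\le j$ let $m_i=|\la u_{i-1},\hat\nu(x_i)\ra|=|\la u_i,\hat\nu(x_i)\ra|$. The two expressions agree since $u_i+u_{i-1}$ is orthogonal to $u_i-u_{i-1}$. As $\hat\nu(x_0)=-u_0/|u_0|$, we get from (\ref{curv}) and (\ref{first})
$$m_1\lesssim |u_0|^{-1}+|u_0|\,R^{-2}\lesssim R^{-1}.$$
For $1\le i<j$ the chord $x_ix_{i+1}$ is parallel to $u_i$, so by (\ref{curv})
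$$m_{i+1}\asymp|u_i|\,|x_{i+1}-x_i|\asymp m_i .$$
Since $|u_i|\ge1$, all the $m_i$ and the lengths of all these chords are $\lesssim R^{-1}$. If $c_{j+1}=1$, the same argument bounds the last chord $x_jx_{j+1}$. If $c_{j+1}>1$ then $h(u_j)=R$, and the last chord is bounded as in (\ref{first}). Thus $|x_{j+1}-x_0|\lesssim R^{-1}$.

But the vectors $\hat\nu(x_{j+1})$ and $-\hat\nu(x_0)$ both lie in the cone $v'\ge|v''|$. Hence the distance from $x_0$ to $x_{j+1}$ is bounded below, a contradiction for large $R$.

{\it Case 2: one of the inequalities $1,\dots,j$ is active.} Fix $R$ and $\Lambda$, and suppose that this occurs for a sequence $\delta\to0$. Normalize the coefficients by $\max(c_0,\dots,c_{j+1})=1$. The number $c_*=\max(c_1,\dots,c_j)$ is attained at an active index $k$, which we may assume fixed. The $u_i$ are bounded, because of (\ref{faces}) and $\Phi\le\Lambda$. Pass to the limit in the $u_i$, the coefficients, and the directions $e_i=(u_i-u_{i-1})/|u_i-u_{i-1}|$. Then (\ref{kkt}) still holds, with $x_i=x(e_i)$ for $1\le i\le j$. We have $u_{k-1}=u_k$; call this point $u$. The vector $e=e_k$ is tangent to $H$ at $u$.

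If $c_*=0$ then $\lambda=0$, one of $\lambda_0,\lambda_{j+1}$ equals $1$, and (\ref{kkt}) contradicts ($*$). Let $c_*>0$. Pairing (\ref{kkt}) with $e$ gives
\begin{equation}\label{spread}
c_{k\pm1}\la x_{k\pm1},e\ra=c_*h(e).
\end{equation}
If $1\le k\pm1\le j$, this forces $c_{k\pm1}=c_*$ and $x_{k\pm1}=x(e)$, that is, $e_{k\pm1}=e$. A tangent line meets $H$ only once, so the neighboring segment also degenerates to the point $u$. Continuing in both directions, we see that all $u_i$ equal $u$, and that $c_i=c_*$ and $e_i=e$ for $1\le i\le j$.

Now apply (\ref{spread}) with $k=1$. Since $x_0=x(-u)\ne x(e)$, it gives $c_0>c_*\ge\lambda$. Hence $\lambda_0>0$ and $h(-u)=R$. The sum of the equations (\ref{kkt}) shows that $c_{j+1}x_{j+1}-c_0x_0$ is parallel to $u$. Thus $u$ is a critical point of $c_{j+1}h(u)+c_0h(-u)$, contrary to ($*$). \proofend

We now apply a cup-product argument in an isolating block, in the manner of Conley and Zehnder \cite{CZ}.

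\begin{proposition}\label{two}
The function $\Phi$ has at least two critical points.
\end{proposition}

{\bf Proof.} Suppose it has at most one. Call a sequence {\it straight} if $u''_0,\dots,u''_j$ lie on a line in this order. Consider the map
$$\Theta=(u_0'',\ |u''_1|-1,\ \dots,\ |u''_j|-j)\in\R^{b+j}.$$
Its zero set is compact, and $|u_i-u_{i-1}|\ge1$ on it. Choose $R$, $\Lambda$, $\delta$, in this order, so that Lemma \ref{exit} holds, the inequalities (\ref{faces}) are strict on $\Theta^{-1}(0)$, and $\Lambda$ exceeds the values of $\Phi$ at its critical point, if there is one, and at all straight sequences with $h(-u_0),h(u_j)\le R$.

We use Alexander--Spanier cohomology with coefficients in $\Z_2$. Let $\alpha\in H^{b+j}(N,N^-)$ be the pull-back under $\Theta$ of the generator of $H^{b+j}(\R^{b+j},\R^{b+j}-0)$. Let $\beta\in H^{b-1}(N)$ be the pull-back of the generator of $H^{b-1}(S^{b-1})$ under the map given by the direction of $u''_1-u''_0$.

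The straight sequences form a closed subset $M$ of $N-N^-$. It is a manifold of dimension $2b+j-1$, with coordinates $u_0''$, $e\in S^{b-1}$ and $0<s_1<\dots<s_j$, where $u''_i=u''_0+s_ie$. On $M$ the map $\Theta$ vanishes transversally along the sphere $\{u_0''=0,\ s_i=i\}$, and $\beta$ takes the value $1$ on this sphere. So $\alpha\beta$ restricts to a nonzero class in the compactly supported cohomology of $M$. Hence $\alpha\beta\ne0$.

By Lemma \ref{exit} and a partition of unity, there is a vector field near $N$ along which $\Phi$ decreases off its critical set, and whose orbits leave $N$ exactly at the points of $N^-$, and do so immediately. Let $B$ be the compact set of points whose forward orbits stay in $N$. The flow deforms $N-B$ onto $N^-$, so $\alpha$ comes from $H^*(N,N-B)$. An orbit which stays in $N$ for all positive and negative times is constant, because there is at most one critical point. Therefore $B$ is empty or the flow eventually carries it into a small ball. Since $b-1>0$, the class $\beta$ vanishes near $B$. It follows that $\alpha\beta=0$, a contradiction. \proofend

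\section{Cyclic configuration space of the projective hyperbola}

In the Lorentz plane choose coordinates $(x,y)$ with $Q=xy$. The unit space-like vectors form the hyperbola $u(w)=(1/w,w)$, $w\ne0$. Reflection in a line of slope $\mu\ne0,\infty$ takes $u(w)$ to $u(w')$, where
\begin{equation}\label{ww}
ww'=\mu .
\end{equation}
We complete the hyperbola to a circle by putting $w=\cot\pi\theta$, $\theta\in\R/\Z$. The two added points will account for the singular reflections. The numbers $\theta\in\frac12\Z$ will be called {\it ideal}.

The singular points of the oval $X$ are its highest point $A$, leftmost point $B$, lowest point $A'$ and rightmost point $B'$. The tangent slope is positive on the arcs $AB$ and $A'B'$, and negative on $AB'$ and $BA'$. In this section we translate $X$ so that $A=(x_A,0)$ and $B=(0,y_B)$. Then $x_A>0$, and on $X$ we have $x\ge0$, $y\le0$ and $x-y>0$. The isometry $(x,y)\mapsto(-y,-x)$ preserves this normalization, interchanges the roles of $A$ and $B$, and replaces $\theta$ by $\theta+\frac12$. So statements about $w=\infty$ follow from those about $w=0$.

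Let $\cal D$ be the set of pairs $\theta\le\theta'$ of real numbers such that $[\theta,\theta']$ contains at most one ideal number. For such a pair $\mu=ww'\in\R\cup\{\infty\}$ is well defined. Let $P(\theta,\theta')=(x,y)$ be the point of $X$ with tangent slope $\mu$, chosen on the arc $AB$ if the interval contains no ideal number, on $AB'$ if it contains a number from $\frac12+\Z$, and on $BA'$ if it contains an integer. These choices fit together at $A$ and $B$ to give a smooth map $P:{\cal D}\to X$, whose image misses the closed arc $A'B'$. For non-ideal $\theta,\theta'$ put
\begin{equation}\label{gen}
\sigma(\theta,\theta')=2\la P,u(w)-u(w')\ra=x\,(w-w')-y\Bigl(\frac1{w'}-\frac1w\Bigr)=(w-w')\Bigl(x-\frac y\mu\Bigr).
\end{equation}

\begin{lemma}\label{proper}
The function $\sigma$ extends smoothly to $\cal D$. It vanishes for $\theta=\theta'$ and is positive otherwise. Its sublevel sets are closed in $\R^2$.
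\end{lemma}

{\bf Proof.} Near $A$ the coordinates of $P$ are smooth functions of $\mu$, and
\begin{equation}\label{kappa}
y=-\kappa\mu^2+O(\mu^3),\qquad\kappa>0 .
\end{equation}
So the last expression in (\ref{gen}) is smooth where $w$ or $w'$ vanishes. This proves smoothness.

Let $\theta<\theta'$. If the interval contains no ideal number then $w-w'$ and $1/w'-1/w$ are positive. Both tend to $+\infty$ when $\theta$ and $\theta'$ approach two consecutive ideal numbers. The middle expression in (\ref{gen}) then shows that $\sigma>0$, and that $\sigma\to+\infty$ in this limit.

If the interval contains a number from $\frac12+\Z$ then $w\ge0\ge w'$. The tangent line at $P$ meets the $x$-axis at the abscissa $x-y/\mu\ge x_A$. Hence $\sigma\ge x_A(|w|+|w'|)$. This is positive, and it tends to $+\infty$ when an end of the interval approaches an integer. The remaining case is symmetric. \proofend

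Fix coprime $n,r$ with $0<r<n/2$. Let $\cal C$ be the space of sequences $(\theta_i)_{i\in\Z}$ with
$$(\theta_{i-1},\theta_i)\in{\cal D},\qquad\theta_{i+n}=\theta_i+r .$$
It is a manifold with corners, whose boundary consists of the sequences with $\theta_{i-1}=\theta_i$ for some $i$. Put
$$\Psi=\sum_{i=1}^n\sigma(\theta_{i-1},\theta_i),\qquad P_i=(x_i,y_i)=P(\theta_{i-1},\theta_i).$$
The group $\Z$ acts on $\cal C$ by adding an integer to all the $\theta_i$. By Lemma \ref{proper}, $\Psi$ has compact sublevel sets in ${\cal C}/\Z$.

The vector $u(w)-u(w')$ is normal to $X$ at $P$, so the motion of $P$ does not contribute to $d\sigma$. Using also (\ref{kappa}), we obtain
\begin{equation}\label{der}
\frac{\partial\Psi}{\partial w_i}=
\begin{cases}
(x_{i+1}-x_i)-(y_{i+1}-y_i)/w_i^2,& w_i\ne0,\infty,\\
\kappa\,(w_{i+1}^2-w_{i-1}^2),& w_i=0 .
\end{cases}
\end{equation}

\begin{lemma}\label{plane}
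At an interior critical point of $\Psi$ the polygon $(P_1,\dots,P_n)$ is a space-like generalized trajectory of least period $n$, rotation number $r$ and length $\Psi/2$. It has a vertex on the closed arc $AB$ and none on the closed arc $A'B'$. It determines the critical point in ${\cal C}/\Z$.
\end{lemma}

{\bf Proof.} Let $\theta_i$ be non-ideal. Then $P_{i+1}-P_i=t_iu(w_i)$ by (\ref{der}). Here $t_i\ne0$. Indeed, $P_i=P_{i+1}$ would imply $w_{i-1}=w_{i+1}$, hence $\theta_{i+1}=\theta_{i-1}+1$. The two intervals adjacent to $\theta_i$ would then contain consecutive ideal numbers, which places $P_i$ and $P_{i+1}$ on disjoint arcs.

If $w_i=0$ then $P_i=P_{i+1}=A$, and $w_{i\pm1}$ are finite with $w_{i-1}>0>w_{i+1}$. By (\ref{der}), $u(w_{i+1})=-u(w_{i-1})$. The case $w_i=\infty$ is the same, with $B$ in place of $A$.

Thus the vectors $u(w_i)$ obey (\ref{ww}) at the nonsingular vertices and are reversed at the singular ones. Both operations take outward vectors to inward ones, so all the $t_i$ have the same sign. Summation by parts gives $\Psi=2\sum t_i$, and this sign is positive. We have obtained a generalized trajectory with velocities $u(w_i)$. It determines the $w_i$, and hence the $\theta_i$ up to a common integer, since $0<\theta_i-\theta_{i-1}<1$.

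The velocity changes its cone once for each ideal number, that is, $2r$ times per period. The period is least because $r$ and $n$ are coprime. Finally, $n>2r$, so some interval $[\theta_{i-1},\theta_i]$ has no ideal number in its interior. Then $P_i$ lies on the closed arc $AB$. \proofend

\begin{lemma}\label{open}
At every boundary point of $\cal C$ there is a vector along which, to first order, $\Psi$ decreases and all the vanishing differences $\theta_i-\theta_{i-1}$ increase.
\end{lemma}

{\bf Proof.} Let $\theta_{k-1}<\theta_k=\dots=\theta_l<\theta_{l+1}$ with $k<l$, and put $w=w_k$. We may assume that $w\ne\infty$. If $w\ne0$ then $P_{k+1}=\dots=P_l$ is the point of the arc $AB$ with tangent slope $w^2$. It is the unique minimum of $x-y/w^2$ on $X$, and it differs from $P_k$ and $P_{l+1}$. The first line of (\ref{der}) gives
$$\frac{\partial\Psi}{\partial w_k}<0,\qquad\frac{\partial\Psi}{\partial w_l}>0,\qquad\frac{\partial\Psi}{\partial w_i}=0\quad(k<i<l).$$
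If $w=0$, the second line gives the same. Since $dw/d\theta<0$, the vector with components $\dot\theta_i=i-(k+l)/2$ on each such block, and zero elsewhere, has the required properties. \proofend

Birkhoff's argument with a minimum and a minimax is now available.

\begin{proposition}\label{birk}
There are at least two distinct trajectories of the kind described in Lemma \ref{plane}. If $n$ is even, there is one with no singular vertices.
\end{proposition}

{\bf Proof.} By Lemma \ref{open}, there is a vector field on ${\cal C}/\Z$ which points inward along the boundary and along which $\Psi$ decreases off the interior critical points. Its forward flow is complete. Suppose that $\Psi$ has finitely many critical points and only one critical value, necessarily the minimum. Then the flow carries every loop into a small ball. But the loop
$$\theta_i=t+ir/n,\qquad t\in\R/\Z,$$
lies in ${\cal C}/\Z$ because $r/n<1/2$, and it is not contractible because $\theta_0$ has degree one on it. Hence there are infinitely many trajectories, or two of different lengths.

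The involution $(\theta_i)\mapsto(-\theta_{1-i})$ preserves $\cal C$ and $\Psi$. Its fixed set contains $\theta_i=(i-\frac12)r/n$, and $\Psi$ attains a minimum on this set. Averaging the vector of Lemma \ref{open} over the involution shows that the minimum is interior. By symmetry it is a critical point of $\Psi$ on $\cal C$. It satisfies $w_{1-i}=-w_i$ for all $i$.

If some $\theta_k$ is ideal then the trajectory retraces its path after the singular point, so that also $w_{2k-i}=-w_i$ for all $i$. The sequence $w_i$ then has the odd period $|2k-1|$. This is impossible when the least period $n$ is even. \proofend

\section{Tables without triangular trajectories}

We keep the form $Q=xy$ and perturb the unit circle by a cubic term. Let $\omega=0$ or $\omega=\pi/4$, and put
$$T(x,y)=(x\cos\omega+y\sin\omega)^3,\qquad F_\eps=x^2+y^2+\eps T .$$
For small $\eps$, let $Y_\eps$ be the strictly convex component of $\{F_\eps=1\}$ near the circle.

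\begin{proposition}\label{cubic}
For all sufficiently small $\eps>0$ the oval $Y_\eps$ has no space-like $3$-periodic trajectory.
\end{proposition}

{\bf Proof.} Suppose that such trajectories exist for a sequence $\eps\to0$. Identify the plane with $\C$. We may assume that the vertices tend to points $z_1,z_2,z_3$ of the unit circle, and that the angles of inclination of the sides tend to $\psi_1,\psi_2,\psi_3\in[0,\pi/2]$. Then $e^{2i\psi_k}=-z_kz_{k+1}$.

The velocity of a closed trajectory visits both space-like cones. By (\ref{ww}), the trajectory has a vertex on each of the two opposite arcs of negative slope. Therefore the points $z_k$ do not all coincide, and the angles $\psi_k$ are not all equal. Put $\psi=\psi_1+\psi_2+\psi_3$. We will prove that
\begin{equation}\label{contra}
\pi/2<\psi<\pi\qquad\mbox{and}\qquad\cos(\psi-3\omega)=0 .
\end{equation}
For both values of $\omega$ these statements are incompatible.

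Let $\tau$ be the inclination of the tangent at the common vertex of the first two sides. The reflection law $\tan\psi_1\tan\psi_2=\tan^2\tau$ can be written as
\begin{equation}\label{cos}
\cos(\psi_1+\psi_2)=\cos(\psi_1-\psi_2)\cos2\tau .
\end{equation}
In this form it passes to the limit, where we may take $\tau=\psi_1+\psi_2-\psi_3$. The same holds after any permutation of the indices.

Suppose that $\psi\le\pi/2$, and let $\psi_3$ be the smallest angle. Then $\psi_1+\psi_2<2\tau\le\pi$. So $\cos2\tau<\cos(\psi_1+\psi_2)$, while $\cos(\psi_1+\psi_2)\ge0$ and $0\le\cos(\psi_1-\psi_2)\le1$. Hence (\ref{cos}) can hold only if $\cos(\psi_1+\psi_2)=\cos(\psi_1-\psi_2)=0$, that is, if the three angles are $\pi/2,0,0$. But then the equation at the vertex between the two horizontal sides reads $1=-1$. Thus $\psi>\pi/2$. The substitution $\psi_k\mapsto\pi/2-\psi_k$ preserves the equations, and so $\psi<\pi$.

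For the second statement, parametrize $Y_\eps$ by the polar angle $\varphi$. For distinct $P,P'\in Y_\eps$ put $v=P'-P$ and
$$g(P,P')=\log\frac{(dF_\eps)_{P'}(v)}{(dF_\eps)_P(-v)} .$$
The numerator and the denominator are positive and vanish on the diagonal exactly to the second order. So $g$ extends to a smooth function of $(\varphi,\varphi',\eps)$, antisymmetric in $\varphi,\varphi'$. A reflection changes the sign of $dF_\eps(u)$, where $u$ is the unit velocity. It follows that
$$E=g(P_1,P_2)+g(P_2,P_3)+g(P_3,P_1)$$
vanishes on every space-like $3$-periodic trajectory.

We have $F_\eps(P+tv)-1=t(t-1)(c+\eps T(v)t)$, where $c=|v|^2$ for $\eps=0$. Hence $g=\log(1+\eps T(v)/c)$. Also
$$T(v)=\tfrac14\,{\rm Re}\,(e^{-3i\omega}v^3)+\tfrac34\,|v|^2\,{\rm Re}\,(e^{-i\omega}v).$$
For any three distinct points $z_k$ of the unit circle the sides $v_k=z_{k+1}-z_k$ satisfy
$$\sum v_k=0,\qquad\sum\frac{v_k^3}{|v_k|^2}=-\sum z_kz_{k+1}(z_{k+1}-z_k)=v_1v_2v_3 .$$
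Therefore, at $\eps=0$,
$$E=0,\qquad\frac{\partial E}{\partial\eps}=\sum\frac{T(v_k)}{|v_k|^2}=\tfrac14\,{\rm Re}\,(e^{-3i\omega}v_1v_2v_3).$$
By antisymmetry, $E$ also vanishes when two vertices coincide. So, away from the set where all three coincide,
$$E=\eps\,E_1\prod_{k=1}^3\sin\frac{\varphi_{k+1}-\varphi_k}2$$
with a smooth function $E_1$. At $\eps=0$ we have $|E_1|=2|\cos(\psi-3\omega)|$; by continuity this is true even if two vertices coincide. The function $E_1$ vanishes on our trajectories, and hence on their limit. This proves (\ref{contra}). \proofend

It remains to deduce the theorems stated in the Introduction.

\medskip
{\bf Proof of Theorem \ref{thm1}.} Let $W$ and $f$ be as in Proposition \ref{core}. By Propositions \ref{round} and \ref{core}, $G(S^{a-1},n)$ is a $D_n$-equivariant homotopy retract of $W$. The gradient of $f$ points inward along $\partial W$, so critical point theory applies to $-f$ as on a closed manifold.

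(A) The polygons with rotation number $r$ form a component of $G(S^1,n)$ homotopy equivalent to a circle \cite[Example 2.1]{FT}. It is a homotopy retract of a component of $W$ on which the rotation number is $r$. The latter component is not contractible, so on it $f$ has infinitely many critical points or two distinct critical values. In both cases we get two distinct trajectories. Their least period is $n$, since $r$ and $n$ are coprime.

(B) We use the following theorem of Karasev \cite{Ka}: for $a\ge3$ and an odd prime $n$, the homomorphism
$$H^k(B\Z_n;\Z_n)\to H^k(G(S^{a-1},n)/\Z_n;\Z_n)$$
is nonzero for $k=(a-2)(n-1)+1$. The group $\Z_n$ acts freely on $W$, and the same statement follows for $W$. We may assume that $f$ has finitely many critical points. Let $m$ be the number of critical values. The Lusternik--Schnirelman deformation argument covers $W$ by $m$ invariant open sets, each admitting an equivariant map to $\Z_n$. Hence $W$ maps equivariantly to the join of $m$ copies of $\Z_n$, a free complex of dimension $m-1$. It follows that $m-1\ge(a-2)(n-1)+1$. Trajectories of different lengths are distinct, and (B) is proved.

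(C) Under the assumption, $f$ is a Morse function. For odd $n$ no reflection in $D_n$ fixes a point of $W$, so all stabilizers have odd order. Each critical $D_n$-orbit therefore contributes one generator to the relative $\Z_2$-homology of the sublevel sets of $-f$ in $W/D_n$. So the number of these orbits is at least
$$\dim H^*(W/D_n;\Z_2)\ge\dim H^*(G(S^{a-1},n)/D_n;\Z_2).$$
For $a\ge4$ and odd $n$ the right-hand side equals $(a-1)(n-1)$, by the computation of Farber and Tabachnikov \cite[Section 5]{FT}. \proofend

{\bf Proof of Theorem \ref{thm3}.} Proposition \ref{birk} gives two generalized trajectories which meet the closed arc $AB$ and miss the closed arc $A'B'$. Applied to the oval $-X$, it gives two more, with the roles of these arcs interchanged. For even $n$ each of the two families contains a trajectory without singular vertices. This proves (A) and (B).

For (C) take $Y_\eps$ with $\omega=0$, that is, the oval of $x^2+y^2+\eps x^3=1$. The map $y\mapsto-y$ preserves it and changes the sign of $Q$, so it suffices to consider space-like trajectories. By Proposition \ref{cubic}, a generalized one of period $3$ passes through a singular point $Z$. It then runs back and forth along a space-like chord $ZP$ normal to the oval at $P$. Exactly one of the two space-like cones with vertex $Z$ meets the table. On this cone $\sqrt{Q(\,\cdot-Z)}$ is concave, and $ZP$ is normal at $P$ if and only if $P$ maximizes this function on the part of the table in the cone. The maximum is attained at exactly one point, by strict convexity. So each of the four singular points gives exactly one trajectory. \proofend

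{\bf Proof of Theorem \ref{thm2}.} Statement (A) follows from Lemma \ref{dual} and Proposition \ref{two} if $b\ge2$, and from Theorem \ref{thm3}(B) with $r=1$ if $b=1$.

For (B), let $\eps>0$ be small and let $X$ be the component of
$$(x')^2+|x''|^2+\eps(x')^3=1$$
near the unit sphere. The normal line at $x\in X$ passes through the point $(2x'+\frac32\eps(x')^2,0)$ of the $x'$-axis, and this point determines $x'$. Suppose that $X$ has a space-like $3$-periodic trajectory. Its plane contains the normal lines at the three vertices. The vertices have distinct coordinates $x'$, because the sides are space-like. Hence the plane contains the $x'$-axis. It is then a Lorentz plane, and the triangle is a billiard trajectory in the corresponding section of $X$. In null coordinates this section is the oval $Y_\eps$ with $\omega=\pi/4$, which contradicts Proposition \ref{cubic}. \proofend

\end{document}
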